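\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[Toric manifolds of arbitrary Picard number]{Lattice tilings and the primitive collections of toric manifolds of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a toric manifold of Picard number $p$ determines a lattice tiling of $\R^p$, and that its primitive relations give distinct points of order two modulo the lattice. Consequently, it has at most $2^p-1$ primitive collections, whatever its dimension. This is optimal up to a factor $4/3$, and exactly optimal for non-singular fans with convex support. It settles the growth problem raised by a 1991 conjecture of Batyrev. We deduce that there are $2^{2^{p+O(\log p)}}$ fan-like seeds of Picard number $p$. In contrast, we construct toric colorable spheres with $p^{(1-o(1))p}$ minimal non-faces.

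As an application, we prove the conjecture of Gretenkort, Kleinschmidt, and Sturmfels on neighborly spheres in every dimension $n\geq 36$, so that only finitely many spheres violate it. For all large $n$, we determine the exact maximal neighborliness of an $n$-dimensional toric manifold of Picard number at least three.
\end{abstract}

\maketitle

\section{Introduction}

This article asks how complicated a toric manifold can be when its Picard number is prescribed and its dimension is not.

\subsection*{Toric geometry}
A \emph{toric manifold} of dimension $n$ is the variety of a complete non-singular fan in $\R^n$. Such a fan consists of a PL~sphere $K$ of dimension $n-1$ on a set $V$, together with ray generators $\lambda(v)\in\Z^n$ for $v\in V$. Its \emph{Picard number} is $p=|V|-n$. The spheres that arise are called \emph{fan-like}. A sphere is \emph{toric colorable} if it has a \emph{characteristic map}, that is, a map $V\to\Z^n$ sending each facet to a basis. Thus
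\[
\text{fan-like}\ \subseteq\ \text{toric colorable}\ \subseteq\ \text{PL~spheres}.
\]

The \emph{wedge} of $K$ at a vertex duplicates that vertex in every minimal non-face containing it. This preserves the Picard number. A \emph{seed} is a sphere that is not a wedge. Choi and Park~\cite{CP16,CP17} reduced the classification of toric manifolds to seeds, and proved that a toric colorable seed with $p\geq3$ has at most $2^p-1$ vertices.

The cases $p=2$ and $p=3$ were classified by Kleinschmidt~\cite{Kle88} and Batyrev~\cite{Bat91}. For $p=4$, Choi, Jang, and Vall\'ee found by computer that there are $3153$ toric colorable seeds~\cite{CJV24}, of which $59$ are fan-like~\cite{CJV25}. For $p=5$, the toric colorable seeds are enumerated for $n\leq5$ only~\cite{CV26}. The results below concern every $p$ and use no computer.

\subsection*{The number of primitive collections}
The \emph{primitive collections} of a fan are the minimal non-faces of $K$. Batyrev conjectured that their number is bounded in terms of $p$ alone~\cite[Conjecture~7.1]{Bat91}. This was proved in~\cite{CP17}.

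\begin{problem}
Determine the maximal number $N(p)$ of primitive collections of a toric manifold of Picard number $p$.
\end{problem}

One has $N(1)=1$, $N(2)=2$, and $N(3)=5$. A general bound suggested by Batyrev already fails for $p=4$~\cite{CJV25}. The vertex bound of Choi and Park, with a count of monomials, gives $N(p)\leq 2^{p^2}$. The toric manifolds over Bier spheres~\cite{LTZ25} give a lower bound of order $2^p/\sqrt p$. Our main theorem closes this gap.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item A non-singular fan in $\R^n$ with $n+p$ rays and convex $n$-dimensional support has at most $2^p-1$ primitive collections. This bound is attained for every $p$.
\item For every $p\geq2$,
\[
3\cdot2^{p-2}-1\ \leq\ N(p)\ \leq\ 2^p-1,
\]
and the lower bound is realized by projective toric manifolds. Moreover, $N(p)=(\kappa+o(1))2^p$ for a constant $\kappa\in[3/4,1]$.
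\end{enumerate}
\end{theorem}

The upper bound comes from Theorem~\ref{thm:tile}, which identifies the non-singularity of a fan in $\R^n$ with a tiling property in $\R^p$. The last step is a count of residues modulo~$2$. Such counts go back to Minkowski's bound on the facets of a parallelohedron. They were used for syzygies of lattice ideals in~\cite{PS98}, and for divisor classes in~\cite{CP17}. Here we apply one to curve classes.

\subsection*{Fan-like and toric colorable seeds}
Theorem~\ref{thm:main} lets us measure the size of the classification for every $p$.

\begin{theorem}\label{thm:seeds}
For $p\geq3$, the number $F(p)$ of fan-like seeds of Picard number $p$, up to isomorphism, satisfies
\[
2^{p-1}-2p^2\ \leq\ \log_2F(p)\ \leq\ 4p^2\,2^p .
\]
\end{theorem}

The finiteness theorem of~\cite{CP17} uses only colorability. No such argument can give an exponential bound on $N(p)$, because that bound is false for quasitoric manifolds.

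\begin{theorem}\label{thm:colorable}
As $p\to\infty$, there are toric colorable polytopal spheres of Picard number at most $p$ with at least $p^{(1-o(1))p}$ minimal non-faces.
\end{theorem}

\subsection*{Application to neighborly spheres}
An $(n-1)$-sphere is \emph{neighborly} if any $\lfloor n/2\rfloor$ of its vertices form a face. Gretenkort, Kleinschmidt, and Sturmfels~\cite{GKS90} studied this condition for toric manifolds, starting from cyclic polytopes. They conjectured that neighborly spheres are not fan-like, apart from the trivial ranges $n\leq3$ and $p\leq2$. Counterexamples were found in~\cite{CJV25}. We show that these are a low-dimensional accident, and that the true threshold is $2n/5$ rather than $n/2$.

\begin{theorem}\label{thm:neighborly}
Let $K$ be a fan-like $(n-1)$-sphere of Picard number $p\geq3$.
\begin{enumerate}
\item If $n\geq36$, then $K$ is not neighborly. Only finitely many fan-like spheres with $n\geq4$ and $p\geq3$ are neighborly.
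\item There is an absolute constant $n_0$ such that, if $n\geq n_0$, then $K$ has a non-face with at most $\lfloor 2(n+3)/5\rfloor$ elements. This bound is attained for every such $n$. If in addition $p\geq4$, then $K$ has a non-face with fewer than $2n/5$ elements.
\end{enumerate}
\end{theorem}

We do not determine $\kappa$, and we do not list the exceptional spheres with $n\leq35$.

\section{Non-singular fans as lattice tilings}\label{sec:tile}

\subsection{Fans in terms of their relations}
Let $K$ be a simplicial complex with vertex set $V$. Let $L\subseteq\Z^V$ be a subgroup of rank $p$ with torsion-free quotient, and let $\lambda\colon\Z^V\to\Z^V/L\cong\Z^n$ be the projection. We extend $\lambda$ to $\R^V$, and denote its kernel by $L_\R$. For $u\in\R^V$, write $\supp^-u=\{v\colon u_v<0\}$, and put
\[
C_K=\{u\in\R^V_{\geq0}\colon \supp u\in K\}.
\]
Consider two conditions on the pair $(K,L)$.
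\begin{itemize}
\item[(F)] Every coset of $L_\R$ that meets $\R^V_{\geq0}$ contains exactly one point of $C_K$.
\item[(S)] That point is integral whenever the coset contains an integer point.
\end{itemize}
Condition~(F) says that $\lambda$ maps $C_K$ bijectively onto $\lambda(\R^V_{\geq0})$. Equivalently, the cones spanned by the images of the faces form a simplicial fan with underlying complex $K$ and convex support. Condition~(S) says that every lattice point of a cone is an integer combination of the given generators of that cone.

Hence the pairs satisfying (F) and~(S) are exactly the non-singular fans with convex $n$-dimensional support, and $L$ is the lattice of relations among the ray generators. The fan is complete if and only if every coset meets $\R^V_{\geq0}$. A complete fan is projective if and only if some linear form on $L_\R$ is positive on every nonzero $y$ with $\supp^-y\in K$. This is the Gale dual form of the ampleness criterion, see~\cite[Chapters~6 and~15]{CLS11}.

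\subsection{The tile of a fan}
Define
\[
\Omega=\{y\in L_\R\colon y_v<1\text{ for all }v\in V,\text{ and }\supp^-y\in K\}.
\]

\begin{theorem}\label{thm:tile}
Suppose that $(K,L)$ satisfies {\rm(F)}. Then it satisfies {\rm(S)} if and only if the translates $\Omega+\ell$, for $\ell\in L$, partition $L_\R\cong\R^p$.
\end{theorem}

\begin{proof}
Let $x\in L_\R$ and $\ell\in L$, and take integer parts coordinatewise. Put $u=-\lfloor x\rfloor-\ell$, so that $\lfloor x+\ell\rfloor=-u$. Then $(x+\ell)_v<1$ if and only if $u_v\geq0$, and $(x+\ell)_v<0$ if and only if $u_v>0$. Therefore
\[
x+\ell\in\Omega\iff u\in C_K .
\]
Since $L=L_\R\cap\Z^V$, the translates of $\Omega$ containing $x$ correspond bijectively to the integer points of $C_K$ in the coset $-\lfloor x\rfloor+L_\R$. This coset contains $x-\lfloor x\rfloor\geq0$, so it contains exactly one point of $C_K$ by~(F). If (S) holds, this point is integral, and $x$ lies in exactly one translate.

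If (S) fails, then taking fractional parts gives a nonzero $t\in C_K$ with all $t_v<1$ and $\lambda(t)\in\Z^n$. Choose $w\in\Z^V$ with $\lambda(w)=\lambda(t)$, and put $x=t-w\in L_\R$. Then $-\lfloor x\rfloor=w$. The only point of $C_K$ in $w+L_\R$ is $t$, which is not integral. So $x$ lies in no translate.
\end{proof}

\subsection{Primitive relations}
Assume (F) and~(S). Let $P$ be a minimal non-face, with indicator vector $\one_P$. Let $u$ be the point of $C_K$ in $\one_P+L_\R$, which is integral. The \emph{primitive relation} of $P$ is
\[
r(P)=\one_P-u\in L .
\]
We recall from~\cite{Bat91} why $P\cap\supp u=\emptyset$. If $v$ belonged to both sets, then $\one_P-\one_{\{v\}}$ and $u-\one_{\{v\}}$ would be points of $C_K$ in the same coset. They would be equal by~(F), and $P$ would be a face. Thus
\begin{equation}\label{eq:relation}
r(P)_v=1\ \text{ for }v\in P,\qquad r(P)_v\leq0\ \text{ for }v\notin P,\qquad \supp^-r(P)\in K .
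\end{equation}

\begin{proposition}\label{prop:parity}
The primitive relations are nonzero and pairwise distinct in $L/2L$. In particular, there are at most $2^p-1$ of them.
\end{proposition}

\begin{proof}
By~\eqref{eq:relation}, the points $r(P)/2$ are nonzero, pairwise distinct, and contained in $\Omega$. Also $0\in\Omega$. By Theorem~\ref{thm:tile}, distinct points of $\Omega$ are not congruent modulo $L$.
\end{proof}

The primitive collections index a set of relations of the cohomology ring, as recalled in Section~\ref{sec:neighborly}. In the projective case, the primitive relations generate the Mori cone~\cite{Bat91}. We obtain the following.

\begin{corollary}
The cohomology ring of a toric manifold of Picard number $p$ has a presentation with $p$ generators and at most $2^p-1$ relations. If the manifold is projective, its Mori cone has at most $2^p-1$ extremal rays.
\end{corollary}

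\section{Fan-like seeds of arbitrary Picard number}

\subsection{Doubling the number of primitive collections}
Let $\sigma$ be a face with at least two elements. The \emph{stellar subdivision} at $\sigma$ adds a vertex $e$ with $\lambda(e)=\sum_{v\in\sigma}\lambda(v)$. Its faces are the old faces $A\not\supseteq\sigma$, and the sets $A\cup\{e\}$ such that $A\not\supseteq\sigma$ and $A\cup\sigma$ is an old face. It is a blow-up. It increases $p$ by one, and preserves the support, non-singularity, and projectivity.

We combine it with Ewald's canonical extension~\cite{Ewa86}. Wedges followed by a stellar subdivision were used by Choi and Jang~\cite{CJ25} to construct toric colorable seeds with $2^p-1$ vertices.

\begin{lemma}\label{lem:double}
Let $(K,L)$ satisfy {\rm(F)} and {\rm(S)}, with $L$ of rank $p$. Suppose that $K$ has $N$ minimal non-faces, that $|V|\geq2$, and that $V$ itself is not a minimal non-face. Then there is a pair satisfying {\rm(F)} and {\rm(S)}, of rank $p+1$, with $2N+1$ minimal non-faces. It is complete, or projective, whenever $(K,L)$ is.
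\end{lemma}

\begin{proof}
Let $V'$ be a copy of $V$. Let $K_2$ be the complex on $V\sqcup V'$ whose minimal non-faces are the sets $P\cup P'$, where $P$ is a minimal non-face of $K$ and $P'$ is its copy. Embed $L$ diagonally in $\Z^V\oplus\Z^{V'}$.

For a vector $(u,u')$, let $w$ be the coordinatewise minimum of $u$ and $u'$. For $y\in L_\R$, the vector $(u+y,u'+y)$ is nonnegative if and only if $w+y$ is. It lies in $C_{K_2}$ if and only if $w+y\in C_K$. Hence (F), (S), and completeness pass to $(K_2,L)$. So does projectivity, because $\supp^-(y,y)\in K_2$ if and only if $\supp^-y\in K$.

The set $V'$ is a face of $K_2$. After the stellar subdivision at $V'$, a set is a non-face exactly when it contains one of
\begin{equation}\label{eq:double}
V',\qquad P\cup P',\qquad P\cup\{e\},
\end{equation}
for some minimal non-face $P$ of $K$. Since no $P$ equals $V$, these $2N+1$ sets are pairwise incomparable.
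\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Proposition~\ref{prop:parity}. In the complexes given by~\eqref{eq:double}, the whole vertex set is not a minimal non-face, so Lemma~\ref{lem:double} can be iterated. Starting from the fan of the affine plane, where $p=N=0$, we obtain $2^p-1$ primitive collections. Starting from $\mathbb{P}^1\times\mathbb{P}^1$, where $p=N=2$, we obtain projective toric manifolds with $3\cdot2^{p-2}-1$ primitive collections.

A sphere with $p\geq2$ is not the boundary of a simplex, so the lemma also gives $N(p+1)\geq2N(p)+1$. Thus $(N(p)+1)/2^p$ is non-decreasing for $p\geq2$. It lies in $[3/4,1]$, and therefore converges.
\end{proof}

\begin{remark}
If no two vertices of $K$ lie in exactly the same minimal non-faces, then $K$ is a seed. For spheres, this property passes to the complex~\eqref{eq:double}, which has $2|V|+1$ vertices. Starting from the pentagon, we get fan-like seeds with $3\cdot2^{p-2}-1$ vertices for all $p\geq3$. So the vertex bound of~\cite{CP17} is within a factor of about $4/3$ of the truth, even for fan-like seeds.
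\end{remark}

\subsection{Counting the seeds}
We use Warren's theorem~\cite{War68}, in the manner of Alon's count of polytopes~\cite{Alo86}. It states that $M$ real polynomials of degree at most $2$ in $\nu\leq M$ variables have at most $(8eM/\nu)^\nu$ sign patterns without zeros.

\begin{proof}[Proof of Theorem~\ref{thm:seeds}]
Let $K$ be a fan-like seed. Choose a fan over $K$ and a basis of $L$. Then $r(P)_v=\langle D_v,r_P\rangle$ for vectors $D_v,r_P\in\Z^p$. By~\eqref{eq:relation},
\[
v\in P\iff\langle D_v,r_P\rangle-\tfrac12>0 .
\]
There are fewer than $2^p$ vectors $D_v$ by~\cite{CP17}, and fewer than $2^p$ vectors $r_P$ by Theorem~\ref{thm:main}. Pad both lists with zero vectors to length $2^p$. Every vertex of a sphere lies in a minimal non-face. So $K$ is determined by the signs of $4^p$ fixed quadratic polynomials in $2p2^p$ variables, at a point where none vanishes. Hence
\[
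F(p)\leq(4e\,2^p/p)^{2p2^p}\leq2^{4p^22^p}.
\]

For the lower bound, put $q=p-1$. Let $\cS$ be a family of subsets of $[q]=\{1,\dots,q\}$ that contains all subsets of size at most two. Index the rays of a projective space by $\cS$, and put $\sigma_i=\{S\in\cS\colon i\in S\}$. These are pairwise incomparable proper subsets of $\cS$, each with at least two elements. We can therefore subdivide successively at $\sigma_1,\dots,\sigma_q$. We obtain a fan-like sphere of Picard number $p$ in which each $\sigma_i$ is a minimal non-face, and
\[
\cS=\bigl\{\{i\colon v\in\sigma_i\}\colon v\text{ is a vertex}\bigr\}.
\]
Here the new vertices contribute the empty set.

This sphere is an iterated wedge of a seed. That seed is the link of a face, so it is fan-like. A wedge only duplicates a vertex in the minimal non-faces. Hence $\cS$ is recovered from the seed and an ordered list of $q$ of its minimal non-faces. By Theorem~\ref{thm:main}, each seed comes from at most $2^{pq}$ families. It follows that
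\[
\log_2F(p)\geq2^q-1-q-\tbinom q2-pq\geq2^{p-1}-2p^2 .\qedhere
\]
\end{proof}

\section{Toric colorable spheres with many minimal non-faces}

We prove Theorem~\ref{thm:colorable} in the language of simple polytopes. A minimal non-face is then a minimal set of facets with empty intersection. We cut a product of simplices by a hyperplane, and then break the new facet into a few pieces that can be colored. The first step is a polytopal case of Murai's construction from multicomplexes~\cite{Mur11}.

\subsection{The polytope}
Fix $k\geq2$ and $s\geq1$, and put $q=(k+1)s$. Let
\[
Q=\Bigl\{x=(x_{ia})_{i\in[q],\,0\leq a\leq k}\colon x_{ia}\geq0,\ \sum_ax_{ia}=1\text{ for all }i\Bigr\}.
\]
This is a product of $q$ simplices, of Picard number $q$. Its vertices are the words of length $q$ in the letters $0,\dots,k$. With $M=10q$, define
\[
\varphi_a(x)=\sum_ix_{ia}-s\quad(1\leq a\leq k),\qquad \varphi=\frac12+\sum_{a=1}^kM^{a-1}\varphi_a .
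\]
We have $|\varphi_a|\leq q$ on $Q$. The function $\varphi$ is nonzero at the vertices and takes both signs. So $Q\cap\{\varphi\leq0\}$ is a simple polytope with a facet $F$ in the hyperplane $\varphi=0$.

Let $g$ be an affine function that vanishes at no vertex of $F$. To \emph{split $F$ along $g$} is to add the inequality $\varphi+\eta g\leq0$, for a sufficiently small $\eta>0$. The polytope stays simple and gains at most one facet $F_g$, while $F$ is replaced by $F\cap\{g\leq0\}$. The vertices change as follows.
\begin{itemize}
\item The vertices outside $F$, and those of $F$ with $g<0$, are unchanged.
\item A vertex of $F$ with $g>0$ \emph{moves to $F_g$}: it is replaced by a vertex on the same facets, except that $F_g$ takes the place of $F$.
\item Each edge of $F$ on which $g$ changes sign gives a vertex of $F\cap F_g$.
\end{itemize}

Choose algebraically independent numbers $\delta_2>\dots>\delta_k>0$ with
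\begin{equation}\label{eq:delta}
k\delta_{a+1}<\delta_a\quad(2\leq a<k),\qquad k^2M^k\delta_2<\tfrac14 .
\end{equation}
For $a=k,k-1,\dots,2$ in turn, split $F$ along $\varphi_a-\delta_a$ and then along $-\varphi_a-\delta_a$. This is allowed. Indeed, before step $a$ the vertices of $F$ have coordinates in $\Q(\delta_{a+1},\dots,\delta_k)$, and those created on $F$ by the first splitting satisfy $\varphi_a=\delta_a$.

The facets created at step $a$ have \emph{level} $a$, and what remains of $F$ has level $1$. Call the final polytope $\Pi$. Its Picard number is at most $q+2k-1$.

\subsection{The characteristic map}
To the facet $x_{ia}=0$, assign the linear part of $x_{ia}$. To a facet of level $a$, assign the linear part of $\varphi_a$. These vectors lie in the dual of the lattice of integer vectors parallel to $Q$.

\begin{proposition}
This assignment is a characteristic map over $\Pi$.
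\end{proposition}

\begin{proof}
The condition is clear at the vertices of $Q$. Any other vertex of $\Pi$ comes from a vertex $x$ of $F$ at some stage. Either $x$ moved to a facet of level $a\geq2$, or it stayed in $F$ to the end, in which case we put $a=1$.

Let $G$ be the intersection of the facets of $Q$ through $x$. Let $T$ be the set of levels of the split facets through $x$ before it moved. The two facets of one level do not meet in $F$, and a vertex on one of them cannot move to the other. So $T\subseteq\{a+1,\dots,k\}$ and $\dim G=|T|+1$. The functions $\varphi$ and $\varphi_b$, for $b\in T$, have independent linear parts on $G$. Moreover,
\begin{equation}\label{eq:x}
\varphi(x)=0,\qquad|\varphi_b(x)|\leq\delta_b\ \text{ for all }b>a,\qquad|\varphi_a(x)|>\delta_a\ \text{ if }a\geq2 .
\end{equation}

Call $c\notin T$ \emph{good} if the $\varphi_b$, for $b\in T\cup\{c\}$, have independent linear parts on $G$. Some $c$ is good, since the linear part of $\varphi$ is a combination of those of the $\varphi_b$.

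The matrix of the sums $\sum_ax_{ia}$ and $\sum_ix_{ia}$ is the incidence matrix of a bipartite graph, so it is totally unimodular. Hence, for a good $c$, the linear parts of the $\varphi_b$ with $b\in T\cup\{c\}$ form a basis of the dual lattice of $G$. By Cramer's rule, every $\varphi_h$ has an expression on $G$ of the form
\begin{equation}\label{eq:cramer}
\varphi_h=z_h+\sum_{b\in T\cup\{c\}}\varepsilon_{hb}\varphi_b,\qquad z_h\in\Z,\quad\varepsilon_{hb}\in\{0,\pm1\}.
\end{equation}
It remains to show that $a$ is good.

Suppose first that some $c>a$ is good. By~\eqref{eq:x} and~\eqref{eq:cramer}, every $\varphi_h(x)$ is within $k\delta_2$ of an integer. By~\eqref{eq:delta}, $\varphi(x)$ is then within $1/4$ of $\frac12+\Z$, which contradicts $\varphi(x)=0$. So every good $c$ is at most $a$. This settles the case $a=1$.

Now suppose that $a\geq2$ is not good, and take a good $c<a$. Then $\varepsilon_{ac}=0$ in~\eqref{eq:cramer}, so $\varphi_a(x)$ is at distance less than $\delta_a$ from the integer $z_a$. Since $|\varphi_a(x)|>\delta_a$, we have $z_a\neq0$, and thus $|\varphi_a(x)|>1/2$. Therefore
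\[
|\varphi(x)|\geq\tfrac12M^{a-1}-2qM^{a-2}-\tfrac12-\tfrac14=\tfrac3{10}M^{a-1}-\tfrac34>0 ,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorable}]
Let $(a_1,\dots,a_q)$ be a word in which each letter occurs $s$ times, so that $\varphi=1/2$ at this vertex. Let $\tau$ be the set of facets $x_{ib}=0$ with $b<a_i$. Raising a letter increases $\varphi$. Hence $\varphi\geq1/2$ on the face of $Q$ cut out by $\tau$, and this face misses $\Pi$.

Replacing one letter $a_i$ by some $b<a_i$ gives a vertex with $\varphi\leq-1/2$. This vertex survives in $\Pi$, and lies on all members of $\tau$ except $x_{ib}=0$. As $|\tau|\geq2$, all members of $\tau$ are facets of $\Pi$, and $\tau$ is a minimal non-face.

Different words give different sets $\tau$. Their number is the largest multinomial coefficient
\[
\frac{q!}{(s!)^{k+1}}\geq\frac{(k+1)^q}{(q+1)^{k+1}} .
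\]
For large $p$, take $k=\lfloor p/\log_2p\rfloor$ and $s=\lfloor(p-2k)/(k+1)\rfloor$. Then $q+2k-1\leq p$ and $q=(1-o(1))p$, so the bound is $p^{(1-o(1))p}$.
\end{proof}

\section{Application to the neighborliness of toric manifolds}\label{sec:neighborly}

Throughout, $X$ is a toric manifold of dimension $n$ and Picard number $p\geq3$. Its sphere $K$ has $m=n+p$ vertices and $N$ minimal non-faces. The idea is that a highly neighborly sphere needs many minimal non-faces, unless $p$ is so large that a coding bound applies. Put
\[
\rho(j)=\binom{p+j-1}{p-1}.
\]

\begin{lemma}\label{lem:hilbert}
Suppose that every non-face has at least $d$ elements. If $n/2<j\leq n$ and $j\geq d$, then
\[
\rho(j)-\rho(n-j)\leq N\,\rho(j-d).
\]
\end{lemma}

\begin{proof}
By the Danilov--Jurkiewicz theorem~\cite[Chapter~12]{CLS11}, $H^{2*}(X;\Q)=R/I$. Here $R$ is a polynomial ring in $p$ variables, and $I$ is generated by one form of degree $|P|$ for each minimal non-face $P$. We have $\dim R_j=\rho(j)$, and $\rho$ is increasing, so $\dim I_j\leq N\rho(j-d)$. By Poincar\'e duality, $\dim(R/I)_j=\dim(R/I)_{n-j}\leq\rho(n-j)$.
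\end{proof}

We need two results from the literature.
\begin{itemize}
\item A toric manifold with $p=3$ is projective~\cite{KS91}. It has either three disjoint primitive collections, or five, with each ray lying in exactly two~\cite{Bat91}. In both cases, some non-face has at most $2(n+3)/5$ elements.
\item Binary codes of length tending to infinity and relative distance at least $\delta-o(1)$, where $0<\delta<1/2$, have rate at most $H\bigl(\frac12-\sqrt{\delta(1-\delta)}\bigr)+o(1)$. Here $H$ is the binary entropy function~\cite{MRRW77}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:neighborly}\,{\rm(1)}]
Suppose that $K$ is neighborly and that $k=\lfloor n/2\rfloor\geq18$. Since $2(n+3)/5\leq k$, we have $p\geq4$. Lemma~\ref{lem:hilbert} with $j=d=k+1$, together with Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:neighborly}
\binom{p+k-1}{k+1}=\rho(k+1)-\rho(k)\leq N<2^p .
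\end{equation}

We claim that $p>3k$. The sequence $2^{-p}\binom{p+k-1}{k+1}$ is log-concave in $p$, since its consecutive ratios $(p+k)/(2p-2)$ decrease. So it suffices to show that it is at least $1$ at $p=4$ and at $p=3k$. The first case is $\binom{k+3}2\geq16$. The second is $\binom{4k-1}{k+1}\geq8^k$, which holds for all $k\geq7$ by induction. Indeed, $\binom{27}8=2220075>8^7$, and passing from $k$ to $k+1$ multiplies the left side by
\[
\frac{(4k+3)(4k+2)(4k+1)4k}{(k+2)(3k+1)3k(3k-1)}\geq\frac{128(2k+3)}{27(k+2)}\geq8 .
\]
This proves the claim.

Put $t=\lfloor k/2\rfloor\geq9$, so that $m\geq5k\geq10t$ and $n\leq4t+3$. Any $2t$ ray generators lie in a common cone, so they are linearly independent modulo~$2$. Hence the sums of $t$ distinct generators are pairwise distinct in $(\Z/2\Z)^n$, and
\[
\binom{10t}t\leq\binom mt\leq2^{4t+3}.
\]
This is false for $t=9$, because $\binom{90}9>7\cdot10^{11}>2^{39}$. For $t\geq9$, passing to $t+1$ multiplies $\binom{10t}t$ by
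\[
10\prod_{i=1}^9\frac{10t+i}{9t+i}\geq10\cdot1.1^9>16 .
\]
So it is false for all $t\geq9$, and we have a contradiction.

Finally, if $K$ is neighborly and $4\leq n\leq35$, then the ray generators are nonzero and pairwise distinct modulo~$2$. So $m<2^n$, which leaves finitely many spheres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighborly}\,{\rm(2)}]
The upper bound for $p=3$ was recalled above. To see that it is attained, order the vertices of a pentagon cyclically so that its minimal non-faces are the consecutive pairs. By wedges, replace the $i$th vertex with $\lfloor im/5\rfloor-\lfloor(i-1)m/5\rfloor$ copies, where $m=n+3$. The resulting sphere is fan-like~\cite{Ewa86,CP16}, and each of its non-faces has at least $\lfloor2m/5\rfloor$ elements.

Now let $p\geq4$, let $n$ be large, and suppose that every non-face has at least $d=\lceil0.4n\rceil$ elements. For $n/2<j\leq n$, Lemma~\ref{lem:hilbert} reads
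\begin{equation}\label{eq:product}
N\geq\Bigl(1-\frac{\rho(n-j)}{\rho(j)}\Bigr)\prod_{i=1}^{p-1}\Bigl(1+\frac d{j-d+i}\Bigr).
\end{equation}
We derive a contradiction in each of three ranges.

\emph{Case 1: $p\leq0.01n$.} Take $j=\lceil0.55n\rceil$. For $i\leq p-1$ we have $j-d+i\leq0.16n$, so each factor of the product is at least $3.5$. Also
\[
\frac{\rho(n-j)}{\rho(j)}=\prod_{i=1}^{p-1}\frac{n-j+i}{j+i}\leq\Bigl(\frac{23}{28}\Bigr)^3<0.56 .
\]
Thus $N\geq0.44\cdot3.5^{p-1}$. This exceeds $2^p$ for every $p\geq4$, contrary to Theorem~\ref{thm:main}.

\emph{Case 2: $0.01n<p\leq0.55n$.} Take $j=\lfloor n/2\rfloor+1$. The first factor in~\eqref{eq:product} is at least
\[
1-\frac{\rho(j-1)}{\rho(j)}=\frac{p-1}{p+j-1}\geq\frac1{2n}.
\]
The function $x\mapsto\log(1+d/(j-d+x))$ is convex, so the product is at least
\[
\Bigl(1+\frac d{j-d+p/2}\Bigr)^{p-1}\geq\Bigl(1+\frac{0.4n}{0.375n+1}\Bigr)^{p-1}\geq2.05^{p-1}.
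\]
Since $p>0.01n$, we get $N\geq2.05^{p-1}/(2n)>2^p$ for large $n$. This again contradicts Theorem~\ref{thm:main}.

\emph{Case 3: $p>0.55n$.} Choose the $n$ generators of a maximal cone and $\lceil0.55n\rceil$ other generators. Their relations modulo~$2$ form a binary linear code of length $n+\lceil0.55n\rceil$ and dimension $\lceil0.55n\rceil$. Its minimum distance is at least $d$, because the generators of a face are independent modulo~$2$. So its rate is $11/31+o(1)$, and its relative distance is at least $8/31-o(1)$. On the other hand,
\[
H\Bigl(\frac12-\frac{\sqrt{184}}{31}\Bigr)<H\Bigl(\frac1{16}\Bigr)<0.34<\frac{11}{31}.
\]
For large $n$, this contradicts the bound of~\cite{MRRW77}.

In all three cases, the required size of $n$ does not depend on $p$. This completes the proof.
\end{proof}

\end{document}
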